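\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\renewcommand{\proofname}{\textnormal{\textbf{Proof}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dq}{\partial_q}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Solution of the symmetric $q$-KP hierarchy]{Symmetric $q$-deformed KP hierarchy: general solution, tau function and reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

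\begin{abstract}
The symmetric $q$-KP hierarchy of Tian, He and Su is solved in formal power series. Its dressing operators correspond bijectively to \emph{pairs} of classical KP tau functions. The tau function and the wave function are obtained from the pair by explicit $q$-deformations of Hirota's bilinear operator. With a monic Lax operator, the symmetric $q$-CKP and $q$-BKP conditions leave only constant solutions. In a suitable gauge they define consistent hierarchies, whose solutions correspond bijectively to pairs of CKP or BKP solutions. The additional symmetries form two commuting copies of the centerless $W_{1+\infty}$ algebra, modulo constants.
\end{abstract}

\maketitle

\section{Introduction}

Quantum calculus \cite{kac} offers two replacements for the derivative. With the shift $\theta(f(x))=f(qx)$, they are
\begin{equation}
D_q=\frac{\theta-1}{(q-1)x},\qquad \dq=\frac{\theta-\theta^{-1}}{(q-q^{-1})x}.
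\end{equation}
The $q$-deformed Kadomtsev--Petviashvili ($q$-KP) hierarchy built on $D_q$ goes back to \cite{frenkel,klr}, and its solutions are well understood. Adler, Horozov and van Moerbeke \cite{ahm} and Iliev \cite{iliev} showed that a shift of the times turns a KP tau function into a $q$-KP tau function. Its additional symmetries were studied by Tu \cite{tu}.

The symmetric derivative has the advantage that $\dq^*=-\dq$. Tian, He and Su \cite{ths} used this to propose a symmetric $q$-KP hierarchy, with $q$-analogues of the CKP and BKP reductions \cite{dkjm2,dkjm}, and wrote down additional flows commuting with it. They left open the tau function, the bilinear identity, the $q$-solitons and the study of the reductions, and we know of no later solution of these problems. There is also a preliminary difficulty. The coefficients of the Lax operator in \cite{ths} are introduced as functions, but their flow equations contain the operator $\theta^{-1}$. We therefore work in an algebra where the identity $\theta-\theta^{-1}=(q-q^{-1})x\dq$ holds, and allow coefficients $u+v\theta^{-1}$ with $u,v$ power series in $x$. Our results are the following.
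\begin{itemize}
\item Solutions of the Sato equations correspond bijectively to pairs $(\tau_+,\tau_-)$ of KP tau functions. This solves the Lax equations for all initial data (Propositions \ref{p:main} and \ref{p:lax}).
\item The tau function is an explicit bidifferential expression in $\tau_+$ and $\tau_-$, summed over pairs of partitions. A similar formula gives the wave function (Proposition \ref{p:tau}).
\item With a monic Lax operator as in \cite{ths}, the reductions have no nonconstant solution. In the proper gauge their solutions correspond bijectively to pairs of CKP or BKP solutions (Propositions \ref{p:nogo} and \ref{p:red}).
\item Each additional flow splits into two, and the resulting Lie algebra is determined (Proposition \ref{p:add}).
\end{itemize}

The closest earlier work, apart from \cite{ths,ahm,iliev}, concerns the Toda lattice. If $x$ is inverted, our Lax operator can be expanded in powers of $\theta^{-1}$ or of $\theta$. The two expansions play the role of the Lax operators of the 2D Toda hierarchy \cite{ut}, and each of our flows is a sum of two Toda flows. This dictionary is in the spirit of \cite{ahm}, and we do not claim the local equations as new. Likewise, the gauges in Section 5 are the counterparts of those used by Krichever and Zabrodin \cite{kzc,kzb} for the Toda constraints of types C and B. What is new is the complete and explicit description of the solutions that are regular at the fixed point $x=0$ of the shift. Our proofs do not use Toda theory.

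We proceed in the following order. Section 2 sets up the operator algebra. The hierarchy is solved in Section 3, and its tau function is computed in Section 4. Section 5 treats the reductions and Section 6 the additional symmetries. Some remaining questions are collected in Section 7.

\section{Symmetric quantum calculus and its operator algebra}

Throughout, $q\in\C\setminus\{0\}$ is not a root of unity, a square root $q^{1/2}$ is fixed, and
\[
\kappa=q-q^{-1},\qquad (n)_q=\frac{q^n-q^{-n}}{\kappa},\qquad e_q(x)=\sum_{n\ge0}\frac{x^n}{(n)_q!}.
\]
We put $K=\C[[t_1,t_2,\dots]]$, $F=K[[x]]$, $\partial_n=\partial/\partial t_n$ and $\xi=\sum_{n\geq1}t_nz^n$. The basic relations are
\begin{equation}\label{rel}
\dq\theta=q\theta\dq,\qquad \kappa x\dq=\theta-\theta^{-1}.
\end{equation}
Let $\Q$ be the algebra of series
\begin{equation}\label{P}
P=\sum_{k\ge k_0}p_k(\theta)\dq^{-k},\qquad p_k\in K[\theta,\theta^{-1}],
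\end{equation}
multiplied according to the first relation. We call $p_k$ the $k$-th \emph{component} of $P$. The second relation defines an element $x\in\Q$, and
\begin{equation}\label{xj}
x^j=\pi_j(\theta)\dq^{-j},\qquad \pi_j(\theta)=\prod_{i=0}^{j-1}\frac{q^{-i}\theta-q^i\theta^{-1}}{\kappa}.
\end{equation}
Thus $F\subset\Q$. The rules $\theta\circ f=\theta(f)\theta$ and $\dq\circ f=\theta(f)\dq+(\dq f)\theta^{-1}$ of \cite{ths} hold in $\Q$.

Let $V_k$ be the $K$-span of $\theta^{-k},\dots,\theta^{k-1}$. Each term of the sequence $\pi_0,\theta^{-1}\pi_0,\pi_1,\theta^{-1}\pi_1,\dots$ brings in one new power of $\theta$. So the first $2k$ terms form a basis of $V_k$, and by eq.(\ref{xj}) every $P\in\Q$ has a unique expansion
\[
P=\sum_{i\in\Z}(\alpha_i+\beta_i\theta^{-1})\dq^i,\qquad \alpha_i,\beta_i\in F.
\]
We write $P_+$ and $P_-$ for the parts with $i\ge0$ and $i<0$. This gives $\Q=\Q_+\oplus\Q_-$.

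For each sign $\ep=\pm1$, the algebra $\Q$ acts on $H=K((z^{-1}))$ from the right by
\begin{equation}\label{act}
z^n\cdot_\ep p(\theta)\dq^{-k}=p(\ep q^n)z^{n-k}.
\end{equation}
The existence of two such actions causes all the doubling below. It reflects the familiar second solution of a central difference equation.

\begin{proposition}\label{p:split}
(i) An element of $V_k$ is determined by its values at the $2k$ points $\pm q^n$, $0\le n<k$, and these values are arbitrary.

(ii) $P\in\Q_-$ if and only if $p_k=0$ for $k\le0$ and $p_k\in V_k$ for $k\ge1$.

(iii) $P\in\Q_+$ if and only if $K[z]\cdot_\ep P\subset K[z]$ for both signs.

(iv) $\Q_+$ and $\Q_-$ are subalgebras, and $\dq\Q_-\dq^{-1}=\Q_-$.
\end{proposition}

\begin{proof}
The points in (i) are distinct and nonzero, so (i) is Lagrange interpolation. They are the zeros of $\pi_k$, whence $K[\theta^{\pm1}]=V_k\oplus\pi_kK[\theta^{\pm1}]$. Expand $p_k$ in the basis $\pi_j,\theta^{-1}\pi_j$. By eq.(\ref{xj}), the terms with $j<k$ contribute to $P_-$ and the others to $P_+$. For $k\geq1$ the former span $V_k$ and the latter are divisible by $\pi_k$. This proves (ii). It also shows that $P\in\Q_+$ exactly when $p_k(\pm q^n)=0$ for $0\le n<k$, which is (iii). Part (iv) follows from (ii), (iii) and $V_jV_k\subset V_{j+k}$.
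\end{proof}

The conjugation of \cite{ths}, $\theta^*=q^{-1}\theta^{-1}$ and $\dq^*=-\dq$, extends to an anti-involution of $\Q$:
\begin{equation}\label{star}
\big(p(\theta)\dq^{-k}\big)^*=(-1)^kp(q^{k-1}\theta^{-1})\dq^{-k}.
\end{equation}
It fixes $x$. With $\langle f,\tilde f\rangle=\Res_z f(z)\tilde f(-z)$, a check on monomials gives
\begin{equation}\label{adj}
\langle f\cdot_\ep P,\tilde f\rangle=\langle f,\tilde f\cdot_\ep P^*\rangle .
\end{equation}

Let $\cC$ consist of the series (\ref{P}) with $k_0=0$ in which $p_k$ contains only powers $\theta^j$ with $|j|\le k$. Let $I_\pm\subset\cC$ be defined by the absence of $\theta^{\pm k}$ from $p_k$ for every $k\ge0$. In particular $I_+=\Q_-$.

\begin{proposition}\label{p:sym}
$\cC$ is a subalgebra, $\cC^*=\cC$ and $\cC=F\oplus I_\pm$. The projections $\sigma_\pm:\cC\to F$ are algebra homomorphisms, and
\[
\sigma_\pm(P^*)=\sigma_\mp(P),\qquad \sigma_\pm(\dq P\dq^{-1})=\theta^{\pm1}(\sigma_\pm(P)).
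\]
If $P=a_0+\sum_{k\ge1}(a_k+b_k\theta^{-1})\dq^{-k}$ with $a_k,b_k\in F$, then $\sigma_+(P)=a_0$ and $\sigma_-(P)=a_0-\kappa xb_1$.
\end{proposition}

\begin{proof}
Exponents of $\theta$ add in a product, so $\cC$ is a subalgebra and $I_\pm$ are ideals. They complement $F$ because both $\theta^k$ and $\theta^{-k}$ occur in $\pi_k$. By eq.(\ref{star}), $I_\pm^*=I_\mp$. Conjugation by $\dq$ multiplies $\theta^{\pm k}\dq^{-k}$ by $q^{\pm k}$. Finally, $\dq^{-1}$ and $\theta^{-1}\dq^{-1}+\kappa x=\theta\dq^{-1}$ lie in $I_-$.
\end{proof}

\section{Symmetric $q$-deformed KP hierarchy and its solutions}

\begin{definition}
The symmetric $q$-KP hierarchy is the system
\begin{equation}\label{lax}
\partial_nL=[B_n,L],\qquad B_n=(L^n)_+,\qquad n\ge1,
\end{equation}
for an operator
\begin{equation}\label{L}
L=\dq+\sum_{i\ge1}(u_i+v_i\theta^{-1})\dq^{1-i},\qquad u_i,v_i\in F.
\end{equation}
A dressing operator is an element
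\[
S=1+\sum_{k\ge1}(a_k+b_k\theta^{-1})\dq^{-k}
\]
of the group $G=1+\Q_-$. The Sato equations are
\begin{equation}\label{sato}
\partial_nS=-(L^n)_-S,\qquad L=S\dq S^{-1}.
\end{equation}
\end{definition}

Eq.(\ref{L}) says that $L\in G\dq$. The flows respect this form, since $[B_n,L]=[L,(L^n)_-]\in\Q_-\dq$, and eq.(\ref{sato}) implies eq.(\ref{lax}). Put
\[
g=\sigma_-(S)=1-\kappa xb_1.
\]
Applying $\sigma_-$ to $(L\dq^{-1})(\dq S\dq^{-1})=S$ gives
\begin{equation}\label{v1}
1-\kappa xv_1=g(x)/g(q^{-1}x).
\end{equation}

The terms with $\theta^{-1}$ cannot be omitted. Suppose that all $b_k$ vanish identically. Then $v_1=0$, and the $\theta^{-1}$ part of $\partial_1S=B_1S-S\dq$ reads $\dq(a_k)=0$ for all $k$. Hence $L=\dq$.

We recall Sato's theorem on the classical KP hierarchy \cite{sato,ohta,hb}. Let $\Gr$ be the set of $K$-submodules $W\subset H$ with $H=W\oplus z^{-1}K[[z^{-1}]]$. Such a $W$ has a unique basis
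\[
f_n=z^n+\sum_{j\ge1}A_{nj}z^{-j},\qquad n\ge0,
\]
and the $A_{nj}\in K$ are arbitrary. Call $W$ \emph{stable} if $(\partial_n+z^n)W\subset W$ for all $n$. For each choice of the values $A_{nj}(0)$ there is exactly one stable $W$. The stable $W$ correspond bijectively to the KP tau functions with $\tau(0)=1$, through
\[
e^{\xi}f_0=\frac{X(z)\tau}{\tau},\qquad X(z)\tau=e^{\xi}\tau(t-[z^{-1}]),\qquad [y]=\Big(y,\frac{y^2}{2},\dots\Big).
\]
Let $s_\lambda$ be the Schur polynomials, $\tilde\partial=(\partial_1,\frac12\partial_2,\dots)$ and $\rho_\lambda=s_\lambda(\tilde\partial)\tau/\tau$. Then, in Frobenius notation,
\begin{equation}\label{giam}
\rho_{(n|j-1)}=(-1)^jA_{nj},\qquad \rho_{(\alpha_1\dots\alpha_s|\beta_1\dots\beta_s)}=\det\big(\rho_{(\alpha_i|\beta_j)}\big).
\end{equation}

\begin{proposition}\label{p:main}
For $S\in G$ put $W_\ep=K[z]\cdot_\ep S$.

(i) The map $S\mapsto(W_+,W_-)$ is a bijection from $G$ onto $\Gr\times\Gr$.

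(ii) $S$ satisfies the Sato equations if and only if $W_+$ and $W_-$ are stable.

Consequently, the solutions of eq.(\ref{sato}) correspond bijectively to the pairs $(\tau_+,\tau_-)$ of KP tau functions with $\tau_\pm(0)=1$. There is exactly one solution for each initial value $S|_{t=0}$.
\end{proposition}

\begin{proof}
(i) Write $S=\sum_{k\ge0}p_k(\theta)\dq^{-k}$ with $p_0=1$. The series
\[
z^n\cdot_\ep S=\sum_kp_k(\ep q^n)z^{n-k}
\]
has leading term $z^n$, so $W_\ep\in\Gr$. Conversely, take two points of $\Gr$ with bases $f_n^\ep$ and coordinates $A^\ep_{nj}$. They are the image of $S$ if and only if $z^n\cdot_\ep S=\sum_{i=0}^np_i(\ep q^n)f^\ep_{n-i}$ for all $n\geq0$ and both signs. This means
\begin{equation}\label{rec}
p_k(\ep q^n)=\sum_{i=0}^np_i(\ep q^n)A^\ep_{n-i,\,k-n},\qquad 0\le n<k,\quad \ep=\pm1.
\end{equation}
The right side involves only $p_0,\dots,p_{k-1}$. By Proposition \ref{p:split}(i), these $2k$ equations have exactly one solution $p_k\in V_k$. Induction on $k$ proves (i).

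(ii) We have $(\partial_n+z^n)(z^m\cdot_\ep S)=z^m\cdot_\ep(\partial_nS+S\dq^n)$. Hence both $W_\ep$ are preserved by $\partial_n+z^n$ if and only if
\[
(\partial_nS+S\dq^n)S^{-1}=(\partial_nS)S^{-1}+L^n
\]
preserves $K[z]$ in both actions. By Proposition \ref{p:split}(iii), this says that the operator lies in $\Q_+$. Since $(\partial_nS)S^{-1}\in\Q_-$, that condition is eq.(\ref{sato}). The last assertions follow from Sato's theorem.
\end{proof}

Not every operator (\ref{L}) is conjugate to $\dq$. The general case reduces to this one as follows.

\begin{proposition}\label{p:lax}
Eq.(\ref{lax}) has exactly one solution for each initial value of the form (\ref{L}). It is
\[
L(t)=h\big(L_0(\tilde t)\big),\qquad \tilde t_m=\sum_{n\ge m}h_{nm}t_n.
\]
Here $L_0=S\dq S^{-1}$ comes from a solution of eq.(\ref{sato}), $h(z)=z+\sum_{k\ge1}h_kz^{1-k}$ has complex coefficients, and $h(z)^n=\sum_{m\le n}h_{nm}z^m$.
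\end{proposition}

\begin{proof}
Each coefficient of $\theta^j\dq^{-k}$ in $[B_n,L]$ is a polynomial in finitely many such coefficients of $L$. So $L(0)$ determines the Taylor series of a solution.

For existence, we first solve $L(0)S_0=S_0h(\dq)$ with $S_0=\sum_k p_k\dq^{-k}\in G$. The coefficient of $\dq^{1-k}$ says that $p_k(q\theta)-p_k(\theta)-h_k$ equals an element of $V_k$ known from the earlier steps. Its constant term fixes $h_k$. The other terms determine a suitable $p_k\in V_k$, because $q^j\ne1$ for $j\ne0$.

Let $S$ solve eq.(\ref{sato}) with initial value $S_0$, and define $L$ as in the statement. Since $L_0^m\in\Q_-$ for $m<0$, we have $(L^n)_+=h_{n0}+\sum_{m=1}^nh_{nm}(L_0^m)_+$. The chain rule now gives eq.(\ref{lax}).
\end{proof}

To introduce wave functions, put
\[
\be_n^\ep=\frac{(\ep x)^n}{(n)_q!},\qquad \Phi_\ep(P)=\sum_{n\ge0}\be^\ep_n\,(z^n\cdot_\ep P).
\]
Then $\Phi_\ep(1)=e_q(\ep xz)$ and $\Phi_\ep(P\dq)=z\Phi_\ep(P)$. From eq.(\ref{act}) and $z^n\cdot_\ep x=\ep(n)_qz^{n-1}$ we get
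\begin{equation}\label{Phi}
\Phi_\ep(xP)=x\Phi_\ep(P),\quad \Phi_\ep(\theta P)=\ep\theta\Phi_\ep(P),\quad \Phi_\ep(\dq P)=\ep\dq\Phi_\ep(P).
\end{equation}

\begin{definition}
The wave functions and adjoint wave functions of $S$ are
\[
w_\ep(x,t;z)=e^{\xi}\,\Phi_\ep(S),\qquad w^*_\ep(x,t;z)=e^{-\xi}\,\Phi_\ep\big((S^*)^{-1}\big)\big|_{z\to-z}.
\]
\end{definition}

By eq.(\ref{Phi}), $w_+=Se_q(xz)e^\xi$ is the $q$-wave function of \cite{ths}. It determines $S$, since it contains the values $p_k(q^n)$ for all $n\ge0$.

\begin{corollary}
An operator $S\in G$ solves the Sato equations if and only if the bilinear identities
\[
\Res_z\, w_\ep(x,t;z)\,w_\ep^*(y,t';z)=0,\qquad \ep=\pm1,
\]
hold as power series in $x$, $y$ and $t-t'$.
\end{corollary}

\begin{proof}
The annihilator of $K[z]$ for $\langle\,,\rangle$ is $K[z]$. By eq.(\ref{adj}), $W_\ep$ is therefore the annihilator of $K[z]\cdot_\ep(S^*)^{-1}$. So the Taylor coefficients of the identity say that every product of the operators $\partial_n+z^n$ maps each $z^m\cdot_\ep S$, $m\geq0$, into $W_\ep$. This is stability.
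\end{proof}

\section{Tau function of the symmetric $q$-KP hierarchy}

Put $\sh(n)=q^{n/2}-q^{-n/2}$ and $\ch(n)=q^{n/2}+q^{-n/2}$, so that $\sh(n)\ch(n)=\kappa(n)_q$. Let $d\in\{0,1\}$, and let $\lambda,\mu$ be partitions with at most $N+d$ and $N$ parts. Set $l_i=\lambda_i+N+d-i$ for $i\le N+d$ and $m_j=\mu_j+N-j$ for $j\le N$. Define
\begin{gather}
\Pi^{(d)}_N(\lambda,\mu)=\frac{\prod_{i<i'}\sh(l_i-l_{i'})\prod_{j<j'}\sh(m_j-m_{j'})\prod_{i,j}\ch(l_i-m_j)}{\prod_i(l_i)_q!\,\prod_j(m_j)_q!},\label{Pi}\\
C^{(d)}_{\lambda\mu}=\Pi^{(d)}_N(\lambda,\mu)\big/\Pi^{(d)}_N(\emptyset,\emptyset).\notag
\end{gather}
Passing from $N$ to $N+1$ raises every $l_i$ and $m_j$ by one and adds a zero to both lists. This multiplies $\Pi^{(d)}_N$ by $2\kappa^{2N+d}$, so $C^{(d)}_{\lambda\mu}$ does not depend on $N$. Products of this shape are known from Nekrasov functions and from $q$-Painlev\'e tau functions \cite{nek,gav}.

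\begin{definition}
For $f,\tilde f$ depending on $t$, let
\[
\cD_x^{(d)}f\cdot\tilde f=\sum_{\lambda,\mu}C^{(d)}_{\lambda\mu}\,x^{|\lambda|}(-x)^{|\mu|}\,\big(s_\lambda(\tilde\partial)f\big)\big(s_\mu(\tilde\partial)\tilde f\big).
\]
The tau function of the solution attached to $(\tau_+,\tau_-)$ is
\[
\tau_q(x,t)=\cD^{(0)}_x\,\tau_+\cdot\tau_-.
\]
\end{definition}

\begin{proposition}\label{p:tau}
For the solution attached to $(\tau_+,\tau_-)$,
\begin{equation}\label{wtau}
w_+(x,t;z)=\frac{\cD^{(1)}_x\,(X(z)\tau_+)\cdot\tau_-}{\tau_q(q^{-1/2}x,t)},\qquad g=\frac{\tau_q(q^{1/2}x,t)}{\tau_q(q^{-1/2}x,t)}.
\end{equation}
The function $w_-$ is obtained by exchanging $\tau_+$ and $\tau_-$ and replacing $x$ by $-x$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We reduce to a finite problem. Bernstein's formula is $X(z)s_\nu=\sum_{n\in\Z}z^ns_{(n,\nu)}$ \cite[I.5, Example 29]{mac}, where $s_{(n,\nu)}$ is defined by the Jacobi--Trudi determinant. Apply it to $\tau_+(t+y)/\tau_+(t)=\sum_\nu\rho^+_\nu s_\nu(y)$ and reorder the rows of the determinants. This gives
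\begin{equation}\label{bern}
\frac{s_\lambda(\tilde\partial)X(z)\tau_+}{e^\xi\tau_+}=\hat\rho_\lambda(z):=\sum_{i\ge1}(-1)^{i-1}z^{\lambda_i-i+1}\rho^+_{\lambda^{(i)}},
\end{equation}
where $\lambda^{(i)}=(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots)$.

Cancel $e^\xi$ and $\tau_+\tau_-$ in eq.(\ref{wtau}). By eqs.(\ref{giam}), (\ref{rec}) and (\ref{bern}), each coefficient in $x$ and $z$ on either side becomes a polynomial in finitely many $A^\ep_{nj}$. So it suffices to prove the identities for arbitrary $A^\ep_{nj}$ of which only finitely many are nonzero, with $\rho^\ep_\lambda$ defined by eq.(\ref{giam}).

Choose $N\geq1$ with $A^\ep_{nj}=0$ for $j>N$. Then $\rho^\ep_\lambda=0$ if $\lambda$ has more than $N$ parts, and $\hat\rho_\lambda=0$ if it has more than $N+1$ parts. A superscript $0$ will denote the value at $A^\pm=0$, that is, at $S=1$.

\emph{Step 2.} We express $S$ by Casorati determinants. Since $z^NW_\ep\subset K[z]$, the operator $P=S\dq^N$ lies in $\Q_+$. Thus it is a difference operator
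\[
P=\dq^N+\sum_{k=1}^N(a_k+b_k\theta^{-1})\dq^{N-k}=\sum_{r=-N}^Nc_r\theta^r,\qquad c_r\in x^{-N}F.
\]
Here $c_N=c_N^0$ is a nonzero constant times $x^{-N}$. From $\kappa x\dq^N=(\theta-\theta^{-1})\dq^{N-1}$ we also get $c_{-N}=g\,c^0_{-N}$.

For $1\le j\le N$ define $\phi^\ep_{jm}$ by
\[
\varphi_j^\ep(x)=\sum_{m\ge0}\phi^\ep_{jm}\be^\ep_m=\be^\ep_{N-j}-\sum_{n\ge0}A^\ep_{nj}\be^\ep_{N+n}.
\]
The functional $z^m\mapsto\phi^\ep_{jm}$ vanishes on $z^NW_\ep$. By eq.(\ref{Phi}), $\sum_rc_r\ep^re_q(\ep q^rxz)=\Phi_\ep(P)$, and the coefficients of this series in $x$ lie in $z^NW_\ep$. Applying the functional, we obtain the $2N$ equations
\[
\sum_{r=-N}^Nc_r\,\ep^r\varphi^\ep_j(q^rx)=0.
\]
Let $\Delta(x)$ be the determinant with rows $(\ep,j)$, columns $-N\le r<N$ and entries $\ep^r\varphi_j^\ep(q^rx)$. Let $\hat\Delta$ be the determinant with the further column $r=N$ and the further row $e_q(q^rxz)$. Step 3 will show that $\Delta$ is a power of $x$ times a unit of $F$. Cramer's rule then gives
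\begin{equation}\label{cramer}
z^Ne^{-\xi}w_+=Pe_q(xz)=\pm c_N\frac{\hat\Delta}{\Delta(x)},\qquad c_{-N}=\pm c_N\frac{\Delta(qx)}{\Delta(x)},
\end{equation}
with signs depending only on $N$.

\emph{Step 3.} We expand both determinants by the Cauchy--Binet formula, using $\ep^r\be^\ep_m(q^rx)=(\ep q^m)^r\be_m^\ep(x)$. By Laplace expansion and eq.(\ref{giam}), the minor of $(\phi^\ep_{jm})$ in the columns $\lambda_i+N-i$ is $\rho^\ep_\lambda$. Now add the first row $(z^m)$ to $(\phi^+_{jm})$. Expansion along this row shows that the minor in the columns $\lambda_i+N+1-i$ is $z^N\hat\rho_\lambda(z)$.

The other factor in the Cauchy--Binet formula is $\prod_i\be^+_{l_i}\prod_j\be^-_{m_j}$ times the Vandermonde determinant $\det(y_a^r)$, where the $y_a$ are the $2N+d$ numbers $q^{l_i}$ and $-q^{m_j}$. We have
\[
q^l-q^{l'}=q^{(l+l')/2}\sh(l-l'),\qquad q^l+q^m=q^{(l+m)/2}\ch(l-m).
\]
Hence, up to a sign depending only on $N$ and $d$, this Vandermonde determinant is the numerator of eq.(\ref{Pi}) times $q^{(d-1)(\sum l_i+\sum m_j)/2}$. Therefore
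\begin{align*}
\Delta(x)&=\gamma_0\,x^{N(N-1)}\sum_{\lambda,\mu}C^{(0)}_{\lambda\mu}(q^{-1/2}x)^{|\lambda|}(-q^{-1/2}x)^{|\mu|}\rho^+_\lambda\rho^-_\mu,\\
\hat\Delta&=\gamma_1\,x^{N^2}z^N\sum_{\lambda,\mu}C^{(1)}_{\lambda\mu}x^{|\lambda|}(-x)^{|\mu|}\hat\rho_\lambda(z)\rho^-_\mu,
\end{align*}
where $\gamma_0$ and $\gamma_1$ are nonzero constants depending only on $N$ and $q$. Substitution in eq.(\ref{cramer}) proves both formulas (\ref{wtau}) up to constant factors that do not depend on the $A^\ep_{nj}$. At $A^\pm=0$ we have $g=1$ and $w_+=e^\xi e_q(xz)$, while $C^{(1)}_{(l),\emptyset}=1/(l)_q!$. So both factors equal $1$.

Finally, the automorphism $\theta\mapsto-\theta$, $\dq\mapsto\dq$ of $\Q$ sends $x$ to $-x$, preserves $\Q_\pm$ and exchanges the two actions. This gives the statement about $w_-$.
\end{proof}

Together with eq.(\ref{v1}), this gives
\[
1-\kappa xv_1=\frac{\tau_q(q^{1/2}x,t)\,\tau_q(q^{-3/2}x,t)}{\tau_q(q^{-1/2}x,t)^2}.
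\]

\begin{corollary}\label{c:lim}
For fixed $\tau_\pm$ and $q^{1/2}\to1$, coefficientwise,
\[
\tau_q(x,t)\to\tau_+(t_1+x,t_2,\dots)\,\tau_-(t_1-x,t_2,\dots),
\]
and $w_\pm$ tends to the KP wave function of $\tau_\pm$ at $(t_1\pm x,t_2,\dots)$.
\end{corollary}

\begin{proof}
Let $H_\lambda=\prod_i l_i!/\prod_{i<i'}(l_i-l_{i'})$ be the hook product. Then $C^{(d)}_{\lambda\mu}\to1/(H_\lambda H_\mu)$, and $\sum_\lambda x^{|\lambda|}s_\lambda(\tilde\partial)/H_\lambda=e^{x\partial_1}$ by the Cauchy identity.
\end{proof}

So $\cD^{(d)}_x$ deforms Hirota's operator $e^{xD_{t_1}}$. We give two examples. For $\tau_+=\tau_-=1+t_1$ one finds $\tau_q=(1+t_1)^2-x^2$. At $x=0$ this is not a KP tau function, in contrast with the case of $D_q$.

Next let $\tau_-=1$, and let $\tau_+$ be proportional to $1+ce^\eta$, where $c\neq-1$ and $\eta=\sum_nt_n(k_1^n-k_2^n)$. Besides $\lambda=\emptyset$ only hooks contribute, and
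\begin{gather*}
s_{(\alpha|\beta)}(\tilde\partial)e^\eta=(k_1-k_2)k_1^\alpha(-k_2)^\beta e^\eta,\\
C^{(0)}_{(\alpha|\beta),\emptyset}=\frac{\kappa}{2\sh(\alpha+\beta+1)(\alpha)_q!(\beta)_q!}.
\end{gather*}
Collecting powers of $k_1$ and $k_2$ with the help of $\kappa(m)_q+\kappa(n)_q=\sh(m+n)\ch(m-n)$, we obtain the $q$-soliton
\[
\tau_q\propto1+\frac c2e^\eta\Big[e_q(q^{\frac12}k_1x)e_q(-q^{-\frac12}k_2x)+e_q(q^{-\frac12}k_1x)e_q(-q^{\frac12}k_2x)\Big].
\]

\section{Symmetric $q$-CKP and $q$-BKP hierarchies}

In this section $K=\C[[t_1,t_3,\dots]]$, and only odd flows are considered. Section 2 and Proposition \ref{p:main}(i) hold without change. Put $J=\dq^{\,\nu}$, with $\nu=0$ for type C and $\nu=1$ for type B.

The conditions $L^*=-JLJ^{-1}$ appear in \cite[Definition 2 and Section 5]{ths}. The variant $L^*=-\theta^{-1/2}\dq L\dq^{-1}\theta^{1/2}$ of \cite[Definition 3]{ths} has no solution in $\Q$ of the form (\ref{L}), because the leading terms of its two sides are $-\dq$ and $-q^{1/2}\dq$. The former conditions are also too restrictive for a monic operator.

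\begin{proposition}\label{p:nogo}
If an operator (\ref{L}) satisfies $\partial_1L=[B_1,L]$ and $L^*=-JLJ^{-1}$, then $L$ is a series in $\dq^{-1}$ with constant coefficients.
\end{proposition}

\begin{proof}
Write $L=T\dq$ with $T\in G$. The constraint makes $T^*$ a conjugate of $T$ by a power of $\dq$. Hence $1-\kappa xv_1=\sigma_-(T)=\sigma_+(T^*)=1$, and $v_1=0$.

Put $R=L_-$. The flow reads $\partial_1T=T\dq R\dq^{-1}-RT$. Applying $\sigma_-$ shows that $\sigma_-(R)=-\kappa xv_2$ is invariant under $\theta$, so it vanishes. Now apply $\sigma_+$ to $(u_1+R)^*=-J(u_1+R)J^{-1}$. This gives $u_1=-\theta^\nu(u_1)$, so $u_1=0$ and $B_1=\dq$.

Write $L=\sum_{k\ge0}\ell_k(\theta)\dq^{1-k}$ with $\ell_0=1$. The flow becomes $\partial_1\ell_k=\ell_{k+1}(q\theta)-\ell_{k+1}(\theta)$, and the right side has no constant term. By induction on $k$, every $\ell_k$ is independent of $\theta$ and of $t_1$.
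\end{proof}

As for the Toda lattice \cite{kzc,kzb}, the remedy is a change of gauge. Let
\[
G_\nu=\{U=\phi S:\ \phi\in1+xF,\ S\in G,\ U^*JU=J\}.
\]
For $U\in G_\nu$, the operator $\cL=U\dq U^{-1}$ satisfies $\cL^*=-J\cL J^{-1}$. Note that $1+\theta^\nu$ is invertible on $F$.

\begin{definition}
The symmetric $q$-CKP hierarchy ($\nu=0$) and $q$-BKP hierarchy ($\nu=1$) are the equations
\begin{equation}\label{redflow}
\partial_nU=\cB_nU-U\dq^n,\qquad \cB_n=(\cL^n)_++(1+\theta^\nu)^{-1}\big(\sigma_-((\cL^n)_-)\big),
\end{equation}
for $U\in G_\nu$ and odd $n$.
\end{definition}

They imply $\partial_n\cL=[\cB_n,\cL]$. Differentiating $U^*JU=J$ also gives $\cB_n^*=-J\cB_nJ^{-1}$.

Put $\omega_\nu(f,\tilde f)=\langle z^{-\nu}f,\tilde f\rangle$. A point $W\in\Gr$ is of \emph{type C} if $\omega_0$ vanishes on $W$. It is of \emph{type B} if $\omega_1(f,\tilde f)=\gamma(f)\gamma(\tilde f)$ on $W$ for some linear form $\gamma$. These are the Grassmannian forms of the classical bilinear identities
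\[
\Res_z z^{-\nu}w(t,z)w(t',-z)=\nu.
\]
The odd flows preserve both types. The stable points of these types are the solutions of the classical CKP and BKP hierarchies \cite{dkjm2,dkjm}.

\begin{proposition}\label{p:red}
(i) The map $U\mapsto(K[z]\cdot_+U,\,K[z]\cdot_-U)$ is a bijection from $G_0$ onto the pairs of points of type C, and from $G_1$ onto the pairs of points of type B. In $U=\phi S$, the operator $S$ is the one given by Proposition \ref{p:main}, and $\phi$ is determined by
\begin{equation}\label{gauge}
\phi(x)\phi(q^\nu x)g(x)=1.
\end{equation}

(ii) $U$ satisfies eq.(\ref{redflow}) if and only if both points are stable under the odd flows.

Consequently, eq.(\ref{redflow}) has exactly one solution for each initial value. Its solutions correspond bijectively to pairs of CKP solutions if $\nu=0$, and to pairs of BKP solutions if $\nu=1$.
\end{proposition}

\begin{proof}
(i) Take any $U=\phi S$ with $\phi\in1+xF$ and $S\in G$. Since $\phi^{\pm1}\in\Q_+$, we have $K[z]\cdot_\ep U=W_\ep$. Put
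\[
D=UJ^{-1}U^*=\sum_kd_k(\theta)\dq^{-k}.
\]
The condition $U\in G_\nu$ is equivalent to $D=J^{-1}$. By eq.(\ref{adj}),
\begin{equation}\label{gram}
\omega_\nu(z^n\cdot_\ep U,\,z^m\cdot_\ep U)=(-1)^md_{n+m+1}(\ep q^n),\qquad n,m\ge0.
\end{equation}
Moreover $DJ\in\cC$, and Proposition \ref{p:sym} gives
\begin{equation}\label{symD}
\sigma_-(DJ)=\phi\,\theta^\nu(\phi)\,g,\qquad \sigma_+(DJ)=\theta^{-\nu}\big(\sigma_-(DJ)\big).
\end{equation}

Suppose that $D=J^{-1}$. Then the matrix (\ref{gram}) is $\nu\delta_{n0}\delta_{m0}$, so both points have the stated type. Also eq.(\ref{gauge}) holds. Taking logarithms shows that eq.(\ref{gauge}) has exactly one solution in $1+xF$, so the map is injective.

Conversely, take two points of the stated type. Let $S$ be given by Proposition \ref{p:main}, and let $\phi$ solve eq.(\ref{gauge}). By eq.(\ref{symD}), $DJ-1\in I_+\cap I_-$. Thus $D-J^{-1}=\sum_{k>\nu}d_k\dq^{-k}$, and $d_k$ contains only powers $\theta^j$ with $|j|\le k-\nu-1$.

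If $\nu=0$, then $d_k\in V_k$ vanishes at the $2k$ points $\pm q^n$, $0\leq n<k$, by eq.(\ref{gram}). So $d_k=0$.

If $\nu=1$, write the matrix (\ref{gram}) as $\gamma_n^\ep\gamma_m^\ep$. Then $(\gamma_0^\ep)^2=d_1=1$. Suppose that $k\ge2$ is the least index with $d_k\ne0$. For $1\le n\le k-2$ we have $\gamma^\ep_n\gamma^\ep_0=d_{n+1}(\ep q^n)=0$, so $\gamma_n^\ep=0$. By eq.(\ref{gram}) again, $d_k$ vanishes at the $2k-4$ points $\pm q,\dots,\pm q^{k-2}$. Its exponents satisfy $|j|\le k-2$, so $d_k=c\,\pi_{k-2}(q^{-1}\theta)$ with $c\in K$. This means that
\[
d_k\dq^{-k}=c\,\dq^{-1}x^{k-2}\dq^{-1},
\]
which is self-adjoint. But $D^*=-D$, and by eq.(\ref{star}) the conjugation acts on each component separately. Hence $c=0$, a contradiction. In both cases $D=J^{-1}$.

(ii) As in Proposition \ref{p:main}, both points are preserved by $\partial_n+z^n$ if and only if $(\partial_nU)U^{-1}+\cL^n\in\Q_+$. Since $(\partial_nU)U^{-1}\in\cC=F\oplus\Q_-$, this says that
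\[
(\partial_nU)U^{-1}=\psi-(\cL^n)_-\quad\text{for some }\psi\in F.
\]
Applying $\sigma_+$ and $\sigma_-$ gives $\partial_n\log\phi=\psi$ and $\partial_n\log(\phi g)=\psi-\sigma_-((\cL^n)_-)$. Eq.(\ref{gauge}) then forces $(1+\theta^\nu)\psi=\sigma_-((\cL^n)_-)$. So the condition is equivalent to eq.(\ref{redflow}).
\end{proof}

The wave function of the reduced hierarchy is $\phi w_+$. It is given explicitly by eqs.(\ref{wtau}) and (\ref{gauge}), where $\tau_\pm$ are the KP tau functions of the two initial points and the even times are set to zero after differentiation. As $q^{1/2}\to1$ we have $g\to1$ and $\phi\to1$. By Corollary \ref{c:lim}, $\phi w_+$ then tends to a classical CKP or BKP wave function, and every such wave function is obtained.

\section{Additional symmetries of the symmetric $q$-KP hierarchy}

We return to all the times. To define an Orlov--Schulman operator \cite{os,dickey} we enlarge $\Q$. Let $\widehat\Q$ consist of the sums $\sum_{k\in\Z}p_k\dq^{-k}$ in which $p_k(\ep,n)$ is an arbitrary $K$-valued function on $\{\pm1\}\times\Z$, subject to one condition. For some $c$, all values of $p_k$ must have order at least $-k-c$ in $t$, where $\deg t_i=i$. The product is defined by $\dq\, p(\ep,n)=p(\ep,n+1)\dq$, and it converges because of this condition. The substitution $\theta=\ep q^n$ embeds $\Q$ in $\widehat\Q$.

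Let $\widehat\Q_+$ be defined by $p_k(\ep,n)=0$ for $0\le n<k$. It is a subalgebra, since it consists of the elements whose two matrices (\ref{act}) are block triangular. Proposition \ref{p:split}(i) gives
\[
\widehat\Q=\widehat\Q_+\oplus\Q_-
\]
with the same $\Q_-$ as before.

Let $\mathsf n$ be the function $(\ep,n)\mapsto n$. Let $E_+$ and $E_-$ be the indicator functions of the two signs; they are central idempotents. Put
\[
\Gamma=\mathsf n\,\dq^{-1}+\sum_{i\ge1}it_i\dq^{i-1},\qquad M=S\Gamma S^{-1}.
\]
Then $[\dq,\Gamma]=1$, so $[L,M]=1$. The operator $\Gamma$ acts on $e_q(xz)e^\xi$ as $\partial_z$, as does the operator $\Gamma_q$ of \cite{ths}.

Let $\mathfrak w$ be the complex span of the $E_\ep\Gamma^m\dq^n$ with $m\ge0$, $n\in\Z$ and $\ep=\pm1$. It is the direct sum of two copies of the centerless $W_{1+\infty}$ algebra. For $Y\in\mathfrak w$ define
\begin{equation}\label{addflow}
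\partial_Y^*S=-(SYS^{-1})_-S.
\end{equation}
The flow $-(M^mL^n)_-S$ considered in \cite{ths} is the sum of the flows of $E_+\Gamma^m\dq^n$ and $E_-\Gamma^m\dq^n$.

\begin{proposition}\label{p:add}
For $Y,Z\in\mathfrak w$ and $k\ge1$,
\[
[\partial_k,\partial_Y^*]=0,\qquad [\partial^*_Y,\partial^*_Z]=-\partial^*_{[Y,Z]}.
\]
The flow $\partial_Y^*$ vanishes on all solutions of eq.(\ref{sato}) if and only if $Y\in\C E_+\oplus\C E_-$.
\end{proposition}

\begin{proof}
Put $\hat Y=SYS^{-1}$ and $\hat Z=SZS^{-1}$. Then $\partial_Y^*\hat Z=-[\hat Y_-,\hat Z]$, and the usual computation \cite{dickey} gives
\begin{align*}
[\partial_Y^*,\partial_Z^*]S&=\big([\hat Y_-,\hat Z]+[\hat Y,\hat Z_-]-[\hat Y_-,\hat Z_-]\big)_-S\\
&=\big([\hat Y,\hat Z]-[\hat Y_+,\hat Z_+]\big)_-S=[\hat Y,\hat Z]_-S.
\end{align*}
The flow $\partial_k$ acts on $S$ as $\partial^*_{\dq^k}$, and it also differentiates the explicit times in $Y$. Hence $[\partial_k,\partial_Y^*]$ is the flow of $\partial_kY-[\dq^k,Y]$. This element is zero, because $\partial_k\Gamma=k\dq^{k-1}=[\dq^k,\Gamma]$.

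The flows of $E_\pm$ vanish, since $E_\pm$ are central and lie in $\widehat\Q_+$. Conversely, suppose that $\partial_Y^*=0$, and set $t=0$. Then $Y$ acts in each of the two actions as an element $Y_\ep$ of $\C[z^{\pm1},\partial_z]$, and $SYS^{-1}\in\widehat\Q_+$ says that $Y_\ep$ preserves $W_\ep$. By Proposition \ref{p:main}, $W_\ep|_{t=0}$ is the graph of an arbitrary linear map $\C[z]\to z^{-1}\C[[z^{-1}]]$.

Let $f\in\C((z^{-1}))$ have nonzero polynomial part. The graphs that contain $f$ intersect in $\C f$, so $f$ is an eigenvector of $Y_\ep$. As this holds for every such $f$, the operator $Y_\ep$ is a scalar. The elements $z^n\partial_z^m$ are linearly independent, so $Y\in\C E_+\oplus\C E_-$.
\end{proof}

\section{Conclusions and discussions}

For $q$ not a root of unity, we have found all formal solutions of the symmetric $q$-KP hierarchy that are regular at $x=0$, together with their tau functions and wave functions. The hierarchy contains two classical KP hierarchies. They are coupled in $\tau_q$ by the factors $\ch(l_i-m_j)$ of eq.(\ref{Pi}), and they decouple as $q\to1$. The same doubling governs the $q$-CKP and $q$-BKP hierarchies and the additional symmetries.

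Several questions remain. Our series are formal, and we have not studied their convergence. At roots of unity the interpolation points $\pm q^n$ collide, so a different argument is needed. The bilinear identity of Corollary 1 involves the wave functions, and we have not found a closed Hirota equation for $\tau_q$ alone. In type B, the factorization of the Toda tau function in \cite{kzb} suggests a Pfaffian version of Proposition \ref{p:tau}. The Hamiltonian structure is also left open.

\end{document}
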